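\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\rs}{\mathsf m}
\newcommand{\cl}{\mathcal C}

\title[Negative association for the $q<1$ random-cluster model]{Negative Association for the $q<1$ Random-Cluster Model: Series--Parallel Graphs and a Polynomial Window Below One}
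\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahn and Neiman conjectured that random-cluster measures with cluster weight $0<q<1$ are negatively associated for all edge weights. We prove this for every such $q$ on all graphs without a $K_4$ minor. The result extends to the limiting measures on forests and on connected spanning subgraphs. It also shows that the wired measure on any infinite locally finite tree is negatively associated, for arbitrary disjoint supports.

We further prove the conjecture on every graph with $m$ edges, uniformly in the edge weights, when $1-q\le 1/(8m^3)$. No such bound holds for matroids, where even pairwise negative correlation can fail with $1-q$ exponentially small in $m$. The case of general graphs at a fixed $q$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph with activities $x_e>0$ on its edges. The random-cluster measure with cluster weight $q>0$ is
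\begin{equation}
\label{eq:rc}
    \mu_{G,\mathbf x,q}(\omega)
    =
    \frac{1}{Z_{G,\mathbf x,q}}\,
    q^{\kappa(\omega)}\prod_{e\in E}x_e^{\omega(e)},
    \qquad \omega\in\{0,1\}^E,
\end{equation}
where $\kappa(\omega)$ counts the open clusters, isolated vertices included. The usual edge parameter is $p_e=x_e/(1+x_e)$. This family contains independent percolation at $q=1$ and represents the Potts models at integer $q\ge2$. Its limits as $q\to0$ include random spanning trees, forests, and connected spanning subgraphs~\cite{Grimmett}.

For $q\ge1$, increasing functions are positively correlated, and much of the theory rests on this fact. The proposed substitute for $q<1$ is negative association: increasing functions of disjoint sets of edges should have nonpositive covariance. Versions of this question appear in~\cite{GrimmettWinkler,Kahn,Pemantle}, and Kahn and Neiman state it for arbitrary activities as~\cite[Conjecture~11]{KahnNeiman}. Feder and Mihail proved negative association for spanning trees~\cite{FederMihail}.

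For $0<q<1$, most of the progress concerns two single edges. Wagner proved that they are negatively correlated in series--parallel graphs~\cite{Wagner}; see also~\cite{SempleWelsh}. Recently, Bencs, Borb\'enyi, and Csikv\'ari treated adjacent edges in any graph~\cite{BBC}, and Purbhoo did so for forests~\cite{Purbhoo}. Complete graphs and high-degree regular graphs are covered in certain parameter ranges by~\cite{CR,TZregular}. For all pairs in all graphs, the inequality is known up to a constant factor~\cite{BrandenHuh,TZbounds}, and Nguyen and Pylyavskyy gave a combinatorial formula showing that its first-order term at $q=1$ has the right sign~\cite{NP}. None of these results treats general increasing functions.

The closest earlier work is that of Park~\cite{Park}, who showed that the regular tree has a unique wired Gibbs measure for each $p$ and each $0<q<1$. Park also proved the covariance inequality for increasing functions on a wired tree, provided that their supports lie in different branches at a single vertex, and left arbitrary disjoint supports open. As shown there, these measures need not be strongly Rayleigh, so the theory of~\cite{BBL} does not apply.

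Our first result removes the condition on the supports. It holds on every series--parallel graph, by which we mean a graph with no $K_4$ minor.

\begin{theorem*}[Series--parallel graphs, informal]
On a series--parallel graph, the random-cluster measure is negatively associated for every $0<q\le1$ and all activities. So are the weighted measures on forests and on connected spanning subgraphs. The property persists after conditioning on the states of any set of edges.
\end{theorem*}

A finite tree with a wired boundary is series--parallel, and the inequality passes to infinite volume.

\begin{corollary*}[Wired trees, informal]
On every infinite locally finite tree, the wired random-cluster measure with $0<q\le1$ and the wired arboreal gas are negatively associated. In particular, so is the unique wired Gibbs measure on the regular tree.
\end{corollary*}

Our second result places no condition on the structure of the graph or on the activities.

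\begin{theorem*}[General graphs, informal]
On any graph with $m\ge1$ edges, the random-cluster measure is negatively associated for all activities whenever
\[
    1-\frac{1}{8m^3}\le q\le1.
\]
\end{theorem*}

Both theorems follow from Theorem~\ref{thm:main}, in which $m$ is the largest size of a simple minor of minimum degree at least three. See also Corollary~\ref{cor:sp} and Theorem~\ref{thm:trees}. The second theorem is not a continuity statement, because it is uniform over activities for which the covariances are arbitrarily small. To our knowledge it is new even for two single edges. It also depends on the graph structure. Proposition~\ref{prop:matroid} gives matroids with $O(\log\frac1{1-q})$ elements, as $q\uparrow1$, in which two elements are positively correlated. Thus no argument valid for all matroids, such as one based only on the Lorentzian property~\cite{BrandenHuh}, can yield a polynomial window.

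To pass from single edges to increasing functions, we use the induction of Feder and Mihail. It requires that each increasing function be nonnegatively correlated with at least one edge. For spanning trees this holds because the number of edges is constant. In our setting the number of open edges can be negatively correlated with an increasing function, even on a wired tree (Remark~\ref{rem:constant}). We construct instead a weighted edge count that is nonnegatively correlated with all increasing functions at once. Its weights are obtained recursively by undoing series and parallel reductions.

For general graphs, the main task is the pairwise inequality. It amounts to bounding the covariance of two connection events by the probability that the two pairs of endpoints lie in the same two distinct clusters. We reveal the edges at one endpoint in turn, and bound each increment of the covariance by a gluing inequality for independent percolation.

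Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:fields} recalls the Feder--Mihail induction and constructs the weighted edge count. Section~\ref{sec:near} treats general graphs near $q=1$ and gives the matroid example. Section~\ref{sec:na} proves the main theorem and derives its consequences for infinite trees.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The finite-volume random-cluster model}

Graphs may have loops and parallel edges. We identify a configuration with its set of open edges, write $\mu_G$ for the measure~\eqref{eq:rc}, and assume throughout that $0<q\le1$. Put
\[
    t:=1-q.
\]
Let $\Pp$ denote independent percolation with parameters $p_e=x_e/(1+x_e)$.

\begin{fact}
\label{fact:basic}
Let $G$ have $n$ edges.
\begin{enumerate}[(i)]
\item Given that $e$ is closed, the other edges have law $\mu_{G\setminus e}$. Given that $e$ is open, they have law $\mu_{G/e}$.
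\item For every $\omega$, we have $q^n\,\Pp(\omega)\le\mu_G(\omega)\le q^{-n}\,\Pp(\omega)$.
\end{enumerate}
\end{fact}

\begin{proof}
Deleting a closed edge or contracting an open one preserves $\kappa$, which gives (i). For (ii), note that $\mu_G(\omega)/\Pp(\omega)=q^{\kappa(\omega)}/\E_{\Pp}[q^\kappa]$ and $|V|-n\le\kappa\le|V|$.
\end{proof}

If $x_e=q\beta_e$ and $q\downarrow0$, then $\mu_G$ converges to the \emph{arboreal gas}, which gives each forest $\omega$ probability proportional to $\prod_{e\in\omega}\beta_e$. If $G$ is connected and $q\downarrow0$ with $\mathbf x$ fixed, the limit is the analogous measure on connected spanning subgraphs.

\subsection{Minors and wired trees}

\begin{definition}
The \emph{reduced size} $\rs(G)$ is the largest number of edges in a simple minor of $G$ with minimum degree at least three. If there is no such minor, then $\rs(G)=0$.
\end{definition}

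Clearly $\rs(G)\le|E|$. By Dirac's theorem, every nonempty simple graph of minimum degree at least three has a $K_4$ minor~\cite{Dirac}. Hence $\rs(G)=0$ exactly when $G$ is series--parallel.

Let $\mathcal T$ be an infinite locally finite tree and $T$ a finite subtree. Let $\partial T$ be the set of vertices of $T$ whose component in $\mathcal T\setminus E(T)$ is infinite. Identifying $\partial T$ to one vertex gives a graph $T^{\mathrm w}$, and we write $\mu_T^{\mathbf 1}:=\mu_{T^{\mathrm w}}$. Removing the identified vertex leaves a forest, whereas a graph with a $K_4$ minor still has a cycle after any one vertex is removed. Thus $T^{\mathrm w}$ is series--parallel.

\subsection{Connection events}

Let $C_{ab}$ be the indicator of the event $a\leftrightarrow b$ that $a$ and $b$ lie in the same open cluster. An expression such as $\{a\,|\,bc\,|\,dy\}$ denotes the event that each group of vertices lies in one cluster and that different groups lie in different clusters. The vertices need not be distinct. Put
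\[
    J_{ab,cd}:=\{ac\,|\,bd\}\cup\{ad\,|\,bc\}.
\]
This union is disjoint. It is the event that $a\nleftrightarrow b$ but that adding an edge $cd$ would connect $a$ to $b$.

\subsection{Negative-dependence terminology}

A measure $\mu$ on $\{0,1\}^E$ is \emph{pairwise negatively correlated} if $\Cov(\omega(e),\omega(f))\le0$ whenever $e\ne f$. It is \emph{negatively associated}, or NA, if $\Cov(F_1,F_2)\le0$ for all bounded increasing $F_1,F_2$ that depend on disjoint sets of coordinates.

A \emph{pinning} conditions on the values of some coordinates. An \emph{external field} multiplies $\mu(\omega)$ by $\prod_e a_e^{\omega(e)}$, with all $a_e>0$, and renormalizes. For finite $E$, the measure is \emph{CNA+} if it is NA after every external field and every pinning of positive probability~\cite{Pemantle}. Marginals inherit this property. For $\mu_G$, an external field only changes the activities.

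\section{Monotone fields and series--parallel reductions}
\label{sec:fields}

\subsection{From pairs to increasing functions}

\begin{definition}[Monotone field]
Let $E$ be finite. A vector $\mathbf u\in(0,\infty)^E$ is a \emph{monotone field} for a measure $\mu$ on $\{0,1\}^E$ if the function $U(\omega):=\sum_e u_e\,\omega(e)$ satisfies
\[
    \Cov_\mu(F,U)\ge0
    \qquad\text{for every increasing }F.
\]
We call $\mu$ \emph{admissible} if it has full support, is pairwise negatively correlated, and has a monotone field.
\end{definition}

The next proposition is the argument of Feder and Mihail~\cite{FederMihail}; see~\cite{KahnNeiman,Pemantle} for general formulations. We include its proof in the form that we need.

\begin{proposition}
\label{prop:fm}
If $\mu$ and all of its pinnings, regarded as measures on the unpinned coordinates, are admissible, then $\mu$ is NA.
\end{proposition}

\begin{proof}
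We use induction on $|E|$, the case $|E|\le1$ being trivial. Thus every proper pinning of $\mu$ is NA.

We first show that
\begin{equation}
\label{eq:one-edge}
    \Cov(F,\omega(e))\le0
    \qquad\text{if $F$ is increasing and does not depend on $e$.}
\end{equation}
The measure $\mu(\,\cdot\mid\omega(e)=1)$ has a monotone field, so under this measure $F$ has nonnegative covariance with $\omega(g)$ for some $g\ne e$. Set
\[
    F_{ij}:=\E[F\mid\omega(e)=i,\ \omega(g)=j],
    \qquad
    \pi_i:=\mu(\omega(g)=1\mid\omega(e)=i).
\]
The choice of $g$ gives $F_{11}\ge F_{10}$. Pairwise negative correlation gives $\pi_1\le\pi_0$, and the induction hypothesis gives $F_{1j}\le F_{0j}$. Therefore
\[
    \pi_1F_{11}+(1-\pi_1)F_{10}
    \le\pi_0F_{11}+(1-\pi_0)F_{10}
    \le\pi_0F_{01}+(1-\pi_0)F_{00},
\]
which is~\eqref{eq:one-edge}.

Now let $F_1,F_2$ be increasing functions of disjoint nonempty sets $A_1,A_2$, and let $\mathbf u$ be a monotone field for $\mu$. The sum $\sum_g u_g\Cov(F_1,\omega(g))$ is nonnegative, and its terms with $g\notin A_1$ are nonpositive by~\eqref{eq:one-edge}. Hence $\Cov(F_1,\omega(g))\ge0$ for some $g\in A_1$. For this edge, $\Cov(F_2,\omega(g))\le0$ by~\eqref{eq:one-edge}. Using the induction hypothesis once more, we obtain
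\[
    \Cov(F_1,F_2)
    =\E\bigl[\Cov(F_1,F_2\mid\omega(g))\bigr]
    +\frac{\Cov(F_1,\omega(g))\Cov(F_2,\omega(g))}{\operatorname{Var}(\omega(g))}
    \le0.
    \qedhere
\]
\end{proof}

\subsection{Lifting a monotone field}

A \emph{reduction} of a graph $H$ is one of the following operations:
\begin{enumerate}[(i)]
\item delete a loop, or an edge at a vertex of degree one;
\item replace two parallel non-loop edges $e_1,e_2$ by one edge $e$;
\item replace a vertex $z$ of degree two with distinct neighbors, together with its edges $e_1,e_2$, by one edge $e$ between those neighbors.
\end{enumerate}
Each produces a minor with one edge fewer. The pairwise part of the next lemma is known~\cite{Wagner}. The new point is that monotone fields lift as well.

\begin{lemma}[Lifting]
\label{lem:lift}
Let $H'$ be obtained from $H$ by a reduction. If $\mu_{H'}$ is admissible for all activities, then so is $\mu_H$, with the same $q$.
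\end{lemma}

\begin{proof}
In case (i), the deleted edge is independent of the others, whose law is $\mu_{H'}$. Give it weight one and keep a monotone field of $\mu_{H'}$ on the other edges. Averaging an increasing function over either factor of the product leaves it increasing, so this is a monotone field. Pairwise negative correlation is clear.

In cases (ii) and (iii), write $\omega_i:=\omega(e_i)$ and $x_i:=x_{e_i}$. Define a configuration $\eta$ on $H'$ that agrees with $\omega$ away from $e$, with $\eta(e):=\max\{\omega_1,\omega_2\}$ in the parallel case and $\eta(e):=\min\{\omega_1,\omega_2\}$ in the series case. Then $\kappa(\omega)=\kappa(\eta)$, except that $z$ forms one extra cluster in the series case when $\omega_1=\omega_2=0$. The states of $(\omega_1,\omega_2)$ above each value of $\eta(e)$ therefore carry the following weights:
\[
\begin{array}{l|l|l}
 & \eta(e)=0 & \eta(e)=1\\ \hline
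\text{parallel} & 00:\ 1 & 10:\ x_1,\quad 01:\ x_2,\quad 11:\ x_1x_2\\
\text{series} & 00:\ q,\quad 10:\ x_1,\quad 01:\ x_2 & 11:\ x_1x_2
\end{array}
\]
Thus $\eta$ has law $\mu_{H'}$, where $x_e=x_1+x_2+x_1x_2$ in the parallel case and $x_e=x_1x_2/(q+x_1+x_2)$ in the series case. Given $\eta$, the law of $(\omega_1,\omega_2)$ depends only on $\eta(e)$. In each row, every state in the left cell lies below every state in the right cell. Consequently,
\begin{equation}
\label{eq:project}
    \E[F\mid\eta]\text{ is increasing in }\eta
    \text{ whenever $F$ is increasing in }\omega.
\end{equation}

We first construct the field. Let $\mathbf u'$ be a monotone field for the law of $\eta$, with associated function $U'$. Put $S:=\omega_1+\omega_2$ and $s_j:=\E[S\mid\eta(e)=j]$, so that $s_1>s_0$. Define
\[
    u_{e_1}=u_{e_2}:=\frac{u'_e}{s_1-s_0},
    \qquad
    u_f:=u'_f\quad\text{for }f\notin\{e_1,e_2\}.
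\]
Then $\E[U\mid\eta]-U'(\eta)$ is constant. For increasing $F$, the law of total covariance gives
\[
    \Cov(F,U)
    =u_{e_1}\,\E\bigl[\Cov(F,S\mid\eta)\bigr]
    +\Cov\bigl(\E[F\mid\eta],U'(\eta)\bigr).
\]
The second term is nonnegative by~\eqref{eq:project}. Within each cell of the table, $S$ takes at most two values, and every state with the larger value lies above every state with the smaller one. Hence $\Cov(F,S\mid\eta)\ge0$, and $\mathbf u$ is a monotone field.

It remains to check pairs. Pairs avoiding $e_1,e_2$ have the same law as in $H'$. For $f\notin\{e_1,e_2\}$, the covariance of $\omega_i$ and $\omega(f)$ is a nonnegative multiple of that of $\eta(e)$ and $\eta(f)$, since $\E[\omega_i\mid\eta]$ is an increasing function of $\eta(e)$ alone.

Finally, split the partition function of $H'\setminus e$ as $Z^1+Z^0$, according to whether the endpoints of $e$ are connected or not. The law of $(\omega_1,\omega_2)$ is proportional to $x_1^{\omega_1}x_2^{\omega_2}w_S$, where
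\[
(w_0,w_1,w_2)=
\begin{cases}
\bigl(Z^1+Z^0,\ Z^1+Z^0/q,\ Z^1+Z^0/q\bigr) & \text{in the parallel case},\\
\bigl(q(Z^1+Z^0),\ Z^1+Z^0,\ Z^1+Z^0/q\bigr) & \text{in the series case}.
\end{cases}
\]
Since $q\le1$, we have $w_0w_2\le w_1^2$ in both cases. Thus $\Cov(\omega_1,\omega_2)\le0$.
\end{proof}

\begin{remark}
\label{rem:constant}
Unequal weights are needed for every $q<1$, even on wired trees with a common activity $x$. Join a vertex to the wired boundary by an edge $f$ and by $K$ paths of length $N$. With $\widehat p=x/(q+x)$, each path reduces to an edge of activity $\rho=q\widehat p^N/(1-\widehat p^N)$. The odds that $f$ is open are $x/(1-t\zeta)$, where $\zeta=(1+\rho)^{-K}$. The derivative of their logarithm in $\log x$ is
\[
    1-\frac{t\zeta}{1-t\zeta}\cdot\frac{K\rho}{1+\rho}\cdot\frac{N(1-\widehat p)}{1-\widehat p^N}.
\]
Fix $x$, take $K=\lceil1/\rho\rceil$, and let $N\to\infty$. Then $\zeta\to e^{-1}$ and the derivative tends to $-\infty$. It has the sign of $\Cov(\omega(f),|\omega|)$, so the constant field is not monotone for large $N$.
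\end{remark}

\section{General graphs near \texorpdfstring{$q=1$}{q=1}}
\label{sec:near}

A simple graph of minimum degree at least three has no reduction. For such graphs we prove admissibility directly.

\begin{theorem}
\label{thm:near}
Let $m\ge1$ and $0\le1-q\le1/(8m^3)$. If $G$ has at most $m$ edges, then $\mu_G$ is admissible for all activities.
\end{theorem}

The pairwise inequality rests on a gluing estimate for percolation, which we convert into a covariance bound for connection events. A separate argument shows that the constant field is monotone in this range.

\subsection{A gluing inequality for percolation}

The next lemma combines two configurations into one by taking clusters from them alternately and then applying Harris's inequality. Conditioning on clusters, and exchanging them between independent copies, are ideas used in~\cite{BHK,Gladkov}.

\begin{lemma}[Gluing]
\label{lem:glue}
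Consider independent percolation with parameters $p_h\in(0,1)$ on a graph $H$ with $n$ edges. For all vertices $a,b,c,d,y$,
\[
    \Pp(a\,|\,by)\,\Pp(ac\,|\,dy)
    \le(n^2+1)\bigl[\Pp(ac\,|\,bd)+\Pp(a\,|\,bc\,|\,dy)\bigr].
\]
\end{lemma}

\begin{proof}
Let $V$ be the vertex set. Write $\cl(v)$ for the vertex set of the cluster of $v$, and $\Pp_W$ for percolation on the induced subgraph $H[W]$. Conditioning on the cluster of $y$ gives
\begin{equation}
\label{eq:sumK}
    \Pp(ac\,|\,dy)
    =\sum_K\Pp(\cl(y)=K)\,\Pp_{V\setminus K}(a\leftrightarrow c),
\end{equation}
where $K$ contains $d,y$ and avoids $a,c$. The terms with $b\in K$ sum to at most $\Pp(ac\,|\,bd)$.

Fix $K$ with $b\notin K$. For $A\subseteq V\setminus K$ containing $a$ but not $b$, put $R:=V\setminus(K\cup A)$. Let $E(R,K)$ and $E(R,A)$ be the sets of edges from $R$ to $K$ and from $R$ to $A$, and let $z_h$ be the endpoint in $R$ of such an edge $h$.

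Suppose that $\{a\,|\,by\}$ occurs, and let $A$ be the cluster of $a$ in $H[V\setminus K]$. An open path from $b$ to $y$ avoids $A$, so it stays in $R$ until it first enters $K$. A union bound and independence on disjoint edge sets give
\begin{equation}
\label{eq:first-path}
    \Pp(a\,|\,by)
    \le\sum_A\Pp_{V\setminus K}(\cl(a)=A)
    \sum_{h\in E(R,K)}p_h\,\Pp_R(b\leftrightarrow z_h).
\end{equation}

Multiply the $K$th term of~\eqref{eq:sumK} by~\eqref{eq:first-path}. We bound the factor $\Pp_{V\setminus K}(a\leftrightarrow c)$ separately for each fixed set $A$. If $c\in A$, we bound it by one. Otherwise $c\in R$, and stopping a path from $c$ when it first enters $A$ gives
\[
    \Pp_{V\setminus K}(a\leftrightarrow c)
    \le\sum_{k\in E(R,A)}p_k\,\Pp_R(c\leftrightarrow z_k).
\]
Increasing events are positively correlated under a product measure~\cite{Harris}, so
\[
    \Pp_R(b\leftrightarrow z_h)\,\Pp_R(c\leftrightarrow z_k)
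    \le\Pp_R(b\leftrightarrow z_h,\ c\leftrightarrow z_k).
\]

The product $\Pp(\cl(y)=K)\,\Pp_{V\setminus K}(\cl(a)=A)$ is the probability that $\cl(y)=K$ and $\cl(a)=A$ in a single configuration on $H$. Given this event, the edges of $H[R]$ have law $\Pp_R$. Summing over $K$ and $A$ therefore yields
\begin{equation}
\label{eq:glued}
    \Pp(a\,|\,by)\,\Pp(ac\,|\,dy)
    \le\Pp(ac\,|\,bd)
    +\sum_hp_h\,\Pp(\mathcal E_h)
    +\sum_{h\ne k}p_hp_k\,\Pp(\mathcal E_{h,k}),
\end{equation}
where the events are defined as follows:
\begin{itemize}
\item $\mathcal E_h$: the event $\{ac\,|\,b\,|\,dy\}$ occurs, and $h$ joins $\cl(b)$ to $\cl(y)$;
\item $\mathcal E_{h,k}$: the event $\{a\,|\,dy\}$ occurs, $b,c\notin\cl(a)\cup\cl(y)$, the edge $h$ joins $\cl(b)$ to $\cl(y)$, and the edge $k$ joins $\cl(c)$ to $\cl(a)$.
\end{itemize}

On $\mathcal E_h$ the edge $h$ is closed. Opening it maps $\mathcal E_h$ injectively into $\{ac\,|\,bd\}$ and multiplies probabilities by $p_h/(1-p_h)\ge p_h$. Hence $p_h\Pp(\mathcal E_h)\le\Pp(ac\,|\,bd)$.

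In the same way, opening $h$ and $k$ maps $\mathcal E_{h,k}\cap\{b\nleftrightarrow c\}$ injectively into $\{ac\,|\,bd\}$. The rest of $\mathcal E_{h,k}$ is contained in $\{a\,|\,bc\,|\,dy\}$. Thus
\[
    p_hp_k\,\Pp(\mathcal E_{h,k})
    \le\Pp(ac\,|\,bd)+\Pp(a\,|\,bc\,|\,dy).
\]
The right-hand side of~\eqref{eq:glued} has $1+n+n(n-1)=n^2+1$ terms, which proves the lemma.
\end{proof}

\subsection{Covariance of connection events}

\begin{proposition}
\label{prop:cov}
Let $m\ge1$ and $t\le1/(8m^3)$. For every graph $H$ with $n\le m$ edges, all activities, and all vertices $a,b,c,d$,
\[
    \bigl|\Cov_{\mu_H}(C_{ab},C_{cd})\bigr|
    \le8m^2n\,\mu_H(J_{ab,cd}).
\]
\end{proposition}

\begin{proof}
We use induction on $n$. If no non-loop edge is incident to $a$, then $C_{ab}$ is constant and there is nothing to prove. This includes the case $n=0$.

Otherwise, choose an edge $g=ay$ with $y\ne a$. Write $\mu:=\mu_H$, $\nu:=\mu_{H\setminus g}$, $J:=J_{ab,cd}$, and $\pi:=\mu(\omega(g)=1)$. Let $\mu^j:=\mu(\,\cdot\mid\omega(g)=j)$, and for vertices $v,w$ put
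\[
    D_{vw}:=\E_{\mu^1}[C_{vw}]-\E_{\mu^0}[C_{vw}].
\]
The law of total covariance and the induction hypothesis for $H\setminus g$ and $H/g$ give
\begin{equation}
\label{eq:step}
    \bigl|\Cov_\mu(C_{ab},C_{cd})\bigr|
    \le8m^2(n-1)\,\mu(J)+\pi(1-\pi)\,|D_{ab}D_{cd}|.
\end{equation}

We next bound $D_{vw}$. Events under $\nu$ and $\Pp$ are evaluated in $H\setminus g$. Under $\mu^1$, the law of the edges other than $g$ has density proportional to $1-tC_{ay}$ with respect to $\nu$. Opening $g$ increases $C_{vw}$ by the indicator of $J_{vw,ay}$, and $C_{ay}=0$ on that event. Therefore
\[
    D_{vw}
    =\frac{\nu(J_{vw,ay})-t\Cov_\nu(C_{vw},C_{ay})}{1-t\,\E_\nu[C_{ay}]}.
\]
By induction, $t\,|\Cov_\nu(C_{vw},C_{ay})|\le8m^3t\,\nu(J_{vw,ay})\le\nu(J_{vw,ay})$. The denominator is at least $q$, and $H\setminus g$ has at most $m-1$ edges. Fact~\ref{fact:basic} now gives
\begin{equation}
\label{eq:D}
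    |D_{vw}|\le2q^{-m}\,\Pp(J_{vw,ay}).
\end{equation}

Since $g$ is incident to $a$, we have $J_{ab,ay}=\{a\,|\,by\}$. Also $J_{cd,ay}=\{ac\,|\,dy\}\cup\{ad\,|\,cy\}$. Apply Lemma~\ref{lem:glue} to $H\setminus g$ twice, exchanging $c$ and $d$ the second time. As $(n-1)^2+1\le m^2$, we obtain
\[
    \Pp(J_{ab,ay})\,\Pp(J_{cd,ay})
    \le m^2\bigl[\Pp(J)+\Pp(a\,|\,bc\,|\,dy)+\Pp(a\,|\,bd\,|\,cy)\bigr].
\]
The last two events are disjoint, and on each of them $J$ occurs once $g$ is opened. By Fact~\ref{fact:basic} for $H\setminus g$ and $H/g$, the bracket is at most $q^{-m}[\mu^0(J)+\mu^1(J)]$. Moreover, $q^{3m}\ge1-3mt\ge1/2$. Combining these bounds with~\eqref{eq:D} gives
\[
    |D_{ab}D_{cd}|\le8m^2\bigl[\mu^0(J)+\mu^1(J)\bigr].
\]
Finally,
\[
    \pi(1-\pi)\bigl[\mu^0(J)+\mu^1(J)\bigr]
    \le(1-\pi)\mu^0(J)+\pi\mu^1(J)=\mu(J).
\]
Substitution in~\eqref{eq:step} completes the induction.
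\end{proof}

\subsection{The constant field}

To obtain a bound that is uniform in the activities, we condition two independent samples on their union and intersection. This is the folding used, for example, in~\cite{BergGandolfi}.

\begin{lemma}
\label{lem:constant}
Let $m\ge1$ and $t\le1/(2m^2)$. If $G$ has at most $m$ edges, then $\Cov_{\mu_G}(F,|\omega|)\ge0$ for all activities and every increasing $F$.
\end{lemma}

\begin{proof}
For independent samples $\omega,\omega'$ from $\mu_G$,
\[
    2\Cov(F,|\omega|)
    =\E\bigl[(F(\omega)-F(\omega'))(|\omega|-|\omega'|)\bigr].
\]
Condition on $I:=\omega\cap\omega'$ and $B:=\omega\mathbin{\triangle}\omega'$. Then $\omega=I\cup\sigma$ and $\omega'=I\cup\bar\sigma$, where $\sigma\subseteq B$ and $\bar\sigma=B\setminus\sigma$. The activities cancel, and the law of $\sigma$ is proportional to $q^{\kappa(I\cup\sigma)+\kappa(I\cup\bar\sigma)}$. The exponent lies between $2\kappa(I)-|B|$ and $2\kappa(I)$. Hence the density $\varrho$ of this law with respect to the uniform measure satisfies
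\[
    |\varrho-1|\le q^{-m}-1\le2mt\le1/m.
\]

Let $\E_0$ denote the uniform expectation, and set
\[
    \widetilde F(\sigma):=F(I\cup\sigma)-F(I\cup\bar\sigma),
    \qquad
    S(\sigma):=|\sigma|-|\bar\sigma|.
\]
The function $\widetilde F$ is increasing, so every term is nonnegative in the identity
\[
    L:=\E_0[\widetilde FS]
    =\frac12\sum_{g\in B}
    \E_0\bigl[\widetilde F(\sigma\cup\{g\})-\widetilde F(\sigma\setminus\{g\})\bigr].
\]
Pass from $\sigma$ to $\bar\sigma$ by flipping the coordinates in a fixed order. Each intermediate configuration is uniform, so the triangle inequality gives $\E_0|\widetilde F(\sigma)-\widetilde F(\bar\sigma)|\le2L$. Since $\widetilde F(\bar\sigma)=-\widetilde F(\sigma)$, this says that $\E_0|\widetilde F|\le L$. Using $|S|\le m$, we conclude that
\[
    \E_0[\varrho\widetilde FS]\ge L-\E_0|\widetilde F|\ge0.
\]
Averaging over $I$ and $B$ proves the lemma.
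\end{proof}

\subsection{Proof of admissibility}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Lemma~\ref{lem:constant} supplies a monotone field. For the pairwise inequality we use a deletion identity from~\cite{CR,TZbounds}, whose derivation we recall.

Let $e=ab$ and $f=cd$ be distinct edges, and put $\nu:=\mu_{G\setminus\{e,f\}}$. Adding $e$ lowers the number of clusters by $1-C_{ab}$, and adding $f$ lowers it by $1-C_{cd}$. Adding both lowers it by the sum of these quantities, except on $J_{ab,cd}$, where the decrease is one instead of two. Thus the probability that $(\omega(e),\omega(f))=(i,j)$ is proportional to $(x_e/q)^i(x_f/q)^jw_{ij}$, where
\begin{gather*}
    w_{00}=1,\qquad
    w_{10}=\E_\nu[1-tC_{ab}],\qquad
    w_{01}=\E_\nu[1-tC_{cd}],\\
    w_{11}=\E_\nu[(1-tC_{ab})(1-tC_{cd})]-t\,\nu(J_{ab,cd}).
\end{gather*}
The covariance of $\omega(e)$ and $\omega(f)$ is a positive multiple of
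\begin{equation}
\label{eq:deletion}
    w_{00}w_{11}-w_{10}w_{01}
    =t\bigl[t\Cov_\nu(C_{ab},C_{cd})-\nu(J_{ab,cd})\bigr].
\end{equation}
This is nonpositive by Proposition~\ref{prop:cov}, since $8m^3t\le1$.
\end{proof}

\subsection{Comparison with matroids}

For a matroid with rank function $r$, the random-cluster measure is defined by replacing $q^{\kappa(\omega)}$ in~\eqref{eq:rc} with $q^{-r(\omega)}$. Seymour and Welsh found positively correlated elements in a uniformly random basis~\cite{SeymourWelsh}, which is a limit as $q\to0$. The following example works for every $q<1$, and its size grows only logarithmically as $q\uparrow1$.

\begin{proposition}
\label{prop:matroid}
Let $0<q<1$ and $N\ge1$ satisfy
\[
    (1-q)\left(\frac{6+3q}{6+2q}\right)^N>3.
\]
There is a matroid on $2N+2$ elements whose random-cluster measure with unit activities has two strictly positively correlated elements.
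\end{proposition}

\begin{proof}
Join two vertices $c,d$ by an edge $f$ and by $N$ paths of length two. The cycle matroid has rank $N+1$. Add an element $e$ in general position, so that $r(\omega\cup\{e\})=\min\{r(\omega)+1,N+1\}$ for every set $\omega$ of edges.

Let $\nu$ be the random-cluster measure on the $2N$ path edges. Let $C_e$ and $C_f$ indicate that $\omega$ spans $e$ and $f$, respectively. Let $J$ be the event that adding $e$, $f$, or both raises the rank by exactly one. The derivation of~\eqref{eq:deletion} used only these rank increments, so it suffices to show that $t\Cov_\nu(C_e,C_f)>\nu(J)$.

Here $C_e=1$ when all vertices are connected, and $C_f=1$ when $c\leftrightarrow d$. The event $J$ occurs when each path has exactly one open edge. Give $\omega$ the weight $q^{\kappa(\omega)-1}$. The total weight is $Z=(3+q)^N-t(2+q)^N$, and
\[
    \nu(C_e=1)=\frac{3^N-2^N}{Z},\qquad
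    \nu(C_f=0)=\frac{q(2+q)^N}{Z},\qquad
    \nu(J)=\frac{q\,2^N}{Z}.
\]
Since $C_e\le C_f$, their covariance is $\nu(C_e=1)\,\nu(C_f=0)$. Hence
\[
    \frac{\Cov_\nu(C_e,C_f)}{\nu(J)}
    =\frac{(3^N-2^N)(2+q)^N}{2^NZ}
    \ge\frac13\left(\frac{6+3q}{6+2q}\right)^N
    >\frac1t.
    \qedhere
\]
\end{proof}

\section{Negative association in finite and infinite volume}
\label{sec:na}

\subsection{Finite graphs}

We now combine the two sources of admissible measures.

\begin{theorem}[Negative association]
\label{thm:main}
Let $G$ be a finite graph, and let $0<q\le1$ satisfy
\[
    8(1-q)\,\rs(G)^3\le1.
\]
Then $\mu_{G,\mathbf x,q}$ is CNA+ for all positive activities $\mathbf x$.
\end{theorem}

\begin{proof}
We claim that $\mu_H$ is admissible for every minor $H$ of $G$ and all activities. We use induction on the number of edges, the claim being trivial when there are none. Isolated vertices do not affect the measure, so we discard them.

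If $H$ has a reduction, Lemma~\ref{lem:lift} and the induction hypothesis apply. Otherwise $H$ is simple and has minimum degree at least three. It then has at most $\rs(G)$ edges, and Theorem~\ref{thm:near} applies with $m=\rs(G)$. This proves the claim.

By Fact~\ref{fact:basic}, the family of these measures is closed under pinning. It is also closed under external fields. Proposition~\ref{prop:fm} shows that each of its members is NA.
\end{proof}

\begin{corollary}[Series--parallel graphs]
\label{cor:sp}
Let $G$ be a finite graph with no $K_4$ minor. For all positive activities, the following measures are CNA+:
\begin{enumerate}[(i)]
\item the random-cluster measure, for every $0<q\le1$;
\item the arboreal gas;
\item the measure on connected spanning subgraphs, if $G$ is connected.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\rs(G)=0$, Theorem~\ref{thm:main} gives (i). The other two measures are limits of those in (i). On a finite configuration space, covariances, external fields, and pinnings of positive limiting probability all commute with limits.
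\end{proof}

\subsection{Infinite wired trees}

Wired limits on regular trees are constructed in~\cite[Chapter~10]{Grimmett} for the random-cluster model and in~\cite{Easo,RayXiao} for the arboreal gas. Corollary~\ref{cor:sp} makes the finite-volume measures monotone in the volume, which gives the limit on any tree together with its negative association.

\begin{theorem}[Wired trees]
\label{thm:trees}
Let $\mathcal T$ be an infinite locally finite tree with positive activities, and let $0<q\le1$. Along any increasing exhaustion by finite subtrees $T$, the measures $\mu_T^{\mathbf 1}$ converge locally to a measure $\mu^*$ that does not depend on the exhaustion. Moreover,
\[
    \Cov_{\mu^*}(F_1,F_2)\le0
\]
for all bounded increasing Borel functions $F_1,F_2$ of disjoint, possibly infinite, edge sets. The same statements hold for the wired arboreal gas.
\end{theorem}

\begin{proof}
Let $T\subseteq T'$ be finite subtrees. Distinct vertices of $T$ lie in distinct components of $T'\setminus E(T)$, and the component of $v$ meets $\partial T'$ exactly when $v\in\partial T$. Hence $\mu_T^{\mathbf 1}$ is obtained from $\mu_{T'}^{\mathbf 1}$ by conditioning all edges outside $T$ to be open. This is an increasing event, so Corollary~\ref{cor:sp} gives
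\begin{equation}
\label{eq:volume}
    \E_{\mu_T^{\mathbf 1}}[F]\le\E_{\mu_{T'}^{\mathbf 1}}[F]
\end{equation}
for every increasing function $F$ of $E(T)$. Along any exhaustion, these expectations converge to their supremum over all finite subtrees containing the support of $F$. Increasing cylinder functions span all cylinder functions, so $\mu^*$ exists and is independent of the exhaustion. For cylinder functions, the covariance inequality passes to the limit.

For the general case, integration over level sets reduces the claim to indicators. It is then enough to approximate an increasing Borel set $\mathcal A\subseteq\{0,1\}^A$ in measure by increasing cylinder sets on the same edge set $A$. By inner regularity, choose a compact subset of $\mathcal A$ with nearly the same measure. Its upward closure $\mathcal K$ is compact and is contained in $\mathcal A$. The projections of $\mathcal K$ to an exhausting sequence of finite subsets of $A$ define increasing cylinder events. These shrink to $\mathcal K$ because $\mathcal K$ is closed, which gives the approximation.

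For the arboreal gas, set $x_e=q\beta_e$ and let $q\downarrow0$ in~\eqref{eq:volume}. The rest of the proof is unchanged.
\end{proof}

On the $\Delta$-regular tree, with $\Delta\ge3$, $0<q<1$, and a common parameter $p$, Park~\cite[Section~5]{Park} proves that there is exactly one wired Gibbs measure. It is a product measure for $p\le q/(\Delta+q-2)$, and it is the limit of the wired measures on balls for larger $p$. In the first case it is NA by independence, and in the second by Theorem~\ref{thm:trees}. The branch-separation hypothesis in the covariance inequalities of~\cite[Section~6]{Park} can therefore be dropped.

\begin{remark}
Theorem~\ref{thm:main} does not decide the Kahn--Neiman conjecture for general graphs at a fixed $q<1$. In particular, it gives no fixed interval of $q$ for growing boxes in $\mathbb Z^2$. The size of the graph enters through the comparison with a product measure, the choice of two edges in Lemma~\ref{lem:glue}, and the number of steps in Proposition~\ref{prop:cov}. We do not know whether there is a single $q_0<1$ such that negative association holds on all graphs for $q_0\le q\le1$. Proposition~\ref{prop:matroid} shows that there is none for matroids.
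\end{remark}

\end{document}
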